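\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[Convexity of figure eights]{Convexity of the figure eight for every power law, and its failure for many bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Newtonian three-body figure eight is known to have convex lobes. We prove that the same holds for every symmetric three-body eight of every attractive power law $r^a/a$, and of the logarithmic potential. The eights disappear at a critical exponent between $6/5$ and $7/5$, and return for large $a$. We also prove that convexity fails for Newtonian eights with sufficiently many bodies.
\end{abstract}

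\maketitle

\section{Introduction}

In the figure eight of Moore \cite{Moore} and Chenciner and Montgomery \cite{CM}, three equal masses follow one another along a plane curve with two lobes. Fujiwara and Montgomery \cite{FM} proved that the lobes are convex. We ask how far this depends on the force law and on the number of bodies.

Consider an odd number $N\ge3$ of unit masses in the plane, with potential $\sum_{i<j}f(r_{ij})$, where $r_{ij}=|q_i-q_j|$. With $g(r)=f'(r)/r$ and $g_{ij}=g(r_{ij})$, the equations of motion are
\[
\ddot q_i=\sum_{j\ne i}g_{ij}(q_j-q_i).
\]
The \emph{power law of exponent $a$} is $f=r^a/a$, or $f=\log r$ if $a=0$. Thus $g=r^{a-2}$, and Newton's law is $a=-1$. A $T$-periodic loop $q=(x,y)$ is \emph{symmetric} if
\begin{equation}\label{sym}
q(-t)=-q(t),\qquad q(t+T/2)=(-x(t),y(t)).
\end{equation}
It is a \emph{symmetric choreography} if, in addition, $q_j(t)=q(t+(j-1)T/N)$ is a solution without collisions. Its \emph{lobes are convex} if $q|_{[0,T/2]}$ is a simple closed curve bounding a convex region.

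For $N=3$, we call a symmetric choreography an \emph{eight} if the bodies are never collinear for $0<t<T/12$. This condition is automatic when $q(0)=q(T/2)$ is the only self-intersection of the curve (Section \ref{symmetry}).

\begin{theorem}\label{main}
For every real exponent $a$, every eight has convex lobes. Its curvature vanishes only at the origin.
\end{theorem}

\begin{theorem}\label{range}
There is a number $a_*$, with $6/5<a_*\le 7/5$, such that for $a\le4$ an eight exists if and only if $a<a_*$. Eights also exist for all sufficiently large $a$.
\end{theorem}

Eights with more bodies were computed by Sim\'o \cite{Simo}; for variational constructions with any odd $N$ see \cite{FT,Yu}. It is natural to expect that they too have convex lobes. This is false.

\begin{theorem}\label{many}
For Newton's law and all sufficiently large odd $N$, no symmetric choreography has convex lobes.
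\end{theorem}

The general theorem of \cite{FM} requires $g$ to be decreasing, which means $a<2$. It also assumes that the triangle is never isosceles for $0<t<T/12$, a property deduced there from action minimization. We need neither minimization nor this assumption; Theorem \ref{general} gives the version for general potentials. Barutello, Ferrario and Terracini \cite{BFT} excluded collisions for minimizers when $a<0$, so eights with convex lobes were known in that range. Theorem \ref{range} adds the logarithm, the exponents $0<a<a_*$, and all large exponents. Moore's numerical study of braids ran up to $a=2$; by Theorem \ref{range}, the symmetric eight does not survive that far. For $a=-1$ there are computer-assisted proofs of convexity \cite{KZ} and, in a recent preprint, of uniqueness of the minimizer \cite{St}.

Our proofs use no computer. They do not locate the exponent beyond $4$ at which eights return, nor the first $N$ at which convexity fails.

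\section{Preliminaries}

Through Section \ref{proof}, $N=3$, the function $g$ is smooth and positive on $(0,\infty)$, and $q$ is an eight. We put $\tau=T/12$ and write $\wedge$ for the determinant of two plane vectors. The indices $(i,j,k)$ are a cyclic permutation of $(1,2,3)$.

\subsection{Symmetry}\label{symmetry}
The center of mass is constant by periodicity, and zero because $q$ is odd. The total angular momentum is zero because the second symmetry in \eqref{sym} reverses it. We have
\begin{equation}\label{arcs}
q_1(t)=(x,y)(t),\quad q_2(t)=(x,-y)(2\tau-t),\quad q_3(t)=(-x,y)(2\tau+t).
\end{equation}
Call $q_i([0,\tau])$ \emph{arc $i$}. Up to reflections, the three arcs make up the quarter $q([0,T/4])$. At $t=0$,
\begin{equation}\label{euler}
q_1=0,\qquad q_3=-q_2,\qquad \dot q_2=\dot q_3=-\tfrac12\dot q_1.
\end{equation}
At $t=\tau$, with a bar denoting reflection in the $x$-axis,
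\begin{equation}\label{isos}
q_2=\bar q_1,\qquad q_3=\bar q_3,\qquad \dot q_2=-\bar{\dot q}_1,\qquad \dot q_3=-\bar{\dot q}_3.
\end{equation}
Conversely, a collision-free solution on $[0,\tau]$ satisfying \eqref{euler} and \eqref{isos} extends, by reflection at both ends, to a symmetric choreography of period $12\tau$.

The bodies are collinear exactly when
\[
\Delta=q_2\wedge q_1=q_3\wedge q_2=q_1\wedge q_3=x(t)y(2\tau+t)+y(t)x(2\tau+t)
\]
vanishes. A zero of $x$ or $y$ in $(0,T/4)$ would give the curve a further self-intersection. So a curve with only one self-intersection has $\Delta\neq0$ on $(0,\tau)$, as claimed in the introduction. After a reflection we may assume $\Delta>0$ on $(0,\tau)$.

\subsection{Angular momenta about the bodies}
The total angular momentum about any point is zero. Taking that point to be $q_i$, we may define
\[
w_i=(q_k-q_i)\wedge\dot q_k=-(q_j-q_i)\wedge\dot q_j .
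\]
The same observation underlies the three tangents theorem of \cite{FFO}, used in \cite{FM}. Set also
\[
W=\dot q_1\wedge\dot q_2=\dot q_2\wedge\dot q_3=\dot q_3\wedge\dot q_1,\qquad
\ell_i=q_i\wedge\dot q_i,\qquad K_i=\dot q_i\wedge\ddot q_i .
\]
The curvature of arc $i$ has the sign of $K_i$. Tsygvintsev \cite{Ts1,Ts2} has used the determinants of the positions and of the velocities together in the study of syzygies.

The definitions give $w_j+w_k=(q_k-q_j)\wedge\dot q_i$ and
\begin{equation}\label{lK}
3\ell_i=w_j-w_k,\qquad K_i=g_{ij}w_j-g_{ik}w_k.
\end{equation}
Differentiating, we obtain a closed linear system:
\begin{equation}\label{system}
\dot w_i=W+3g_{jk}\Delta,\qquad
\dot\Delta=-\tfrac23\sum_i w_i,\qquad
\dot W=-\sum_i g_{jk}(w_j+w_k).
\end{equation}
Since $\Delta\not\equiv0$, its five unknowns never vanish simultaneously.

\subsection{Initial and final values}
Let $D=\dot\Delta(0)=q_2(0)\wedge\dot q_1(0)$. By \eqref{euler} and \eqref{isos},
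\begin{equation}\label{ends}
(w_1,w_2,w_3,\Delta,W)(0)=(\tfrac12D,-D,-D,0,0),\qquad
w_3(\tau)=(w_1+w_2)(\tau)=0.
\end{equation}
Hence $D\ne0$, and so $D>0$. Moreover
\begin{equation}\label{quadric}
w_1w_2+w_2w_3+w_3w_1=-3\Delta W,
\end{equation}
because both sides vanish at $t=0$ and have the same derivative.

We also have $\Delta(\tau)>0$. Otherwise \eqref{ends} and \eqref{quadric} would make every $w_i(\tau)$ zero. All three velocities would then lie along the line of the bodies, so that $W(\tau)=0$ as well, which is impossible.

\subsection{Sides and medians}
Put $\xi_i=q_j-q_k$. Since $\xi_i\wedge q_i=2\Delta$, the angle $\psi_i$ from $\xi_i$ to $q_i$ lies in $(0,\pi)$ for $0<t\le\tau$. Zero total angular momentum means $\xi_i\wedge\dot\xi_i=-3\ell_i$. Therefore
\begin{equation}\label{psi}
\dot\psi_i=\ell_i\bigl(|q_i|^{-2}+3|\xi_i|^{-2}\bigr),\qquad
r_{ik}^2-r_{ij}^2=3|\xi_i||q_i|\cos\psi_i .
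\end{equation}

\section{The velocities are never parallel}

The following lemma uses only that the forces are attractive.

\begin{lemma}\label{signs}
On $(0,\tau)$ we have $W>0$, $\dot\Delta>0$ and $\ddot\Delta<0$. On $[0,\tau]$ we have $w_1>0$, $w_2<0$ and $w_3\le0$. At some time in $(0,\tau)$,
\begin{equation}\label{strong}
g_{12}>2g_{13}+2g_{23}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{system},
\[
\ddot\Delta=-2W-2(g_{12}+g_{13}+g_{23})\Delta .
\]
At a critical point of $\Delta$ in $(0,\tau]$ we have $\sum w_i=0$, so \eqref{quadric} gives $6\Delta W=\sum w_i^2\ge0$, and $\ddot\Delta<0$. Every critical point is thus a strict local maximum, and there is at most one. By \eqref{ends} it is $\tau$. Hence $\dot\Delta>0$ and $\sum w_i<0$ on $[0,\tau)$.

At a zero of $W$ in $[0,\tau)$, \eqref{quadric} gives $(\sum w_i)^2=\sum w_i^2$. Each $w_i$ is therefore at least $w_1+w_2+w_3$. So the three sums $w_j+w_k$ are nonpositive and not all zero, and $\dot W>0$. Since $W(0)=0$, it follows that $W>0$ on $(0,\tau)$, and then $\ddot\Delta<0$.

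By \eqref{system} every $w_i$ is now increasing. From \eqref{ends} we read off $w_1>0$, $w_3\le0$ and $w_2\le-w_1$. Finally, $w_3-2w_1-2w_2$ vanishes at both $0$ and $\tau$, and its derivative is $3\Delta(g_{12}-2g_{13}-2g_{23})-3W$. Rolle's theorem gives \eqref{strong}.
\end{proof}

In particular, \emph{there is no eight for $2\le a\le4$}. Indeed, raising $r_{12}^2\le2r_{13}^2+2r_{23}^2$ to the power $(a-2)/2\in[0,1]$ gives $g_{12}\le 2g_{13}+2g_{23}$.

\section{Proof of Theorem \ref{main}}\label{proof}

For each remaining exponent, one of the following holds.
\begin{itemize}
\item[(D)] $g$ is strictly decreasing.
\item[(I)] $g$ is an increasing, strictly convex function of $r^2$.
\end{itemize}
As in \cite{FM}, we treat the arcs separately.

\subsection{Convexity of arcs 2 and 3}
Lemma \ref{signs} and \eqref{lK} give
\[
K_2=g_{23}w_3-g_{12}w_1<0,\qquad K_3=g_{13}w_1-g_{23}w_2>0
\]
on $[0,\tau]$. They also give $\ell_2<0<\ell_3$ on $[0,\tau]$, and $\ell_1(\tau)<0$.

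\subsection{Convexity of arc 1}
It suffices to prove
\begin{equation}\label{order}
g_{12}>g_{13}\quad\text{on }(0,\tau].
\end{equation}
For then $\dot\ell_1=(g_{13}-g_{12})\Delta<0$, so $\ell_1<0$ on $(0,\tau]$, and there
\[
K_1=(g_{12}-g_{13})w_2+3g_{13}\ell_1<0 .
\]

Observe first that $r_{12}=r_{13}$ cannot hold on a subinterval of $(0,\tau)$. If it did, \eqref{psi} would give $\psi_1=\pi/2$ and $\ell_1=\xi_1\wedge\dot\xi_1=0$ there. Positions and velocities would be invariant under reflection in the line through $0$ and $q_1$, combined with the exchange of bodies 2 and 3. By uniqueness, body 1 would stay on that line, contradicting $\ell_1(\tau)<0$.

\smallskip
\emph{Case (D).} Let $P=-\ell_1\cos\psi_1$. Then $P(0+)=0$ and
\[
\dot P=(g_{12}-g_{13})\Delta\cos\psi_1+\ell_1\dot\psi_1\sin\psi_1 .
\]
By \eqref{psi} both terms are nonnegative, and the first is positive wherever $r_{12}\ne r_{13}$. So $P>0$ on $(0,\tau]$. Since $\ell_1(\tau)<0$, we get $\cos\psi_1>0$ throughout. Thus $r_{12}<r_{13}$, which gives \eqref{order}.

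\smallskip
\emph{Case (I).} Put $A=r_{23}^2-r_{13}^2$ and $B=r_{12}^2-r_{13}^2$. We must show $B>0$. The angle $\psi_3$ increases strictly to $\pi/2$, so $A>0$ on $[0,\tau)$. The angle $\psi_2$ decreases strictly, so $B-A=r_{12}^2-r_{23}^2$ has at most one zero. It is negative at $t=0$ and, by \eqref{strong}, positive somewhere. Let $t_1\in(0,\tau)$ be its zero. Then $B>0$ on $[t_1,\tau]$, and $B<A$ on $[0,t_1)$.

Set $I=\sum|q_i|^2$ and $J=q_1\cdot\dot q_2-q_2\cdot\dot q_1$. We have $A=3(|q_2|^2-|q_1|^2)$ and $B=-3(|q_1|^2+2q_1\cdot q_2)$. Expanding, and using the equations of motion for the second identity, we find
\[
A\dot B-B\dot A=9IJ-18\Delta\sum\ell_i=9IJ,\qquad
3\dot J=B(g_{23}-g_{13})-A(g_{12}-g_{13}).
\]
On $(0,t_1)$, wherever $B\ne0$, strict convexity gives $(g_{23}-g_{13})/A>(g_{12}-g_{13})/B$, and hence $B\dot J>0$. So $P=JB/A$ satisfies
\[
P(0)=0,\qquad \dot P=B\dot J/A+9IJ^2/A^2\ge0,
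\]
with strict inequality wherever $B\ne0$. As $B$ vanishes on no interval, $P>0$ on $(0,t_1]$. Hence $B$ has no zero there, and it is positive because $B(t_1)>0$.

\subsection{Conclusion}
By \eqref{arcs}, $\dot q\wedge\ddot q<0$ on $(0,3\tau]$. Also $\dot q(0)\ne0$, since $D>0$. So the argument $\varphi$ of $\dot q$ is strictly decreasing on $[0,3\tau]$. Replacing $q$ by $-q$ if necessary, take $\varphi(3\tau)=-\pi/2$.

Let $\alpha_i>0$ be the angle through which $\dot q_i$ turns during $[0,\tau]$. The three velocities start out parallel, the first two turn clockwise, and the third turns counterclockwise. As $W\neq0$ on $(0,\tau)$, we have $\alpha_1+\alpha_3\le\pi$ and $\alpha_2+\alpha_3\le\pi$. Thus $\varphi(2\tau)=\alpha_3-\pi/2$ lies in $(-\pi/2,\pi/2)$, and \eqref{euler} gives $\dot x(0)=2\dot x(2\tau)>0$. But $\varphi(0)=\sum\alpha_i-\pi/2$ lies in $(-\pi/2,3\pi/2)$, so $\varphi(0)<\pi/2$.

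Consequently $\dot x>0$ on $[0,3\tau)$, and $q([0,3\tau])$ is the graph of a strictly concave function which vanishes at both ends. The lobe consists of this graph and its mirror image. This proves Theorem \ref{main}, and in fact the following.

\begin{theorem}\label{general}
If $g$ is smooth, positive, and satisfies {\rm(D)} or {\rm(I)}, then every eight has convex lobes, with curvature vanishing only at the origin.
\end{theorem}

\section{Convex lobes and the action}\label{action}

Both remaining theorems use a variational consequence of convexity. In this section $N$ is any odd number and $f$ is a power law with $a<2$. For a symmetric $H^1$ loop $q$, put $n=T/4$, $r_j(t)=|q(t+jT/N)-q(t)|$, and
\[
\A(q)=\int_0^T\Bigl(\tfrac12|\dot q|^2-\tfrac12\sum_{j=1}^{N-1}f(r_j)\Bigr)dt .
\]

\subsection{Two quadratic forms}
We abbreviate $x(s)$ to $x_s$, and likewise for other scalar functions. Let $s\in[0,n]$. Modulo $T$, each time $s+jT/N$ equals one of $u$, $T/2-u$, $T/2+u$, $-u$, with $u\in[0,n]$. The corresponding body is at $(\eps x_u,\delta y_u)$, where $(\eps,\delta)$ is $(+,+)$, $(+,-)$, $(-,+)$, $(-,-)$ respectively. We call $(s,u)$ a \emph{pair of type} $(\eps,\delta)$, and write $r$ for its distance $r_j(s)$. For a function $F$ of pairs, put
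\[
\langle F\rangle=\frac12\int_0^n\sum_{j=1}^{N-1}F\,g(r)\,ds .
\]
This measure on pairs is symmetric in $s$ and $u$. For $\xi,\eta\in H^1(0,n)$ with $\xi(0)=\eta(0)=\eta(n)=0$, define
\[
Q_x(\xi)=\int_0^n\dot\xi^2-\langle(\xi_s-\eps\xi_u)^2\rangle,\qquad
Q_y(\eta)=\int_0^n\dot\eta^2-\langle(\eta_s-\delta\eta_u)^2\rangle .
\]
Call $q$ \emph{stationary} if the $g(r_j)$ are integrable and the associated bilinear forms satisfy
\begin{equation}\label{weak}
Q_x(x,\xi)=Q_y(y,\eta)=0\quad\text{for all }\xi,\eta .
\end{equation}
These are the equations of motion in weak form, so every symmetric choreography is stationary. Since $f$ is strictly concave in $r^2$, we have $f(\tilde r)\le f(r)+\frac12g(r)(\tilde r^2-r^2)$. Hence for stationary $q$ and any symmetric loop $\tilde q$,
\begin{equation}\label{compare}
\A(\tilde q)-\A(q)\ge2Q_x(\tilde x)+2Q_y(\tilde y),
\end{equation}
with equality only if the two loops have the same mutual distances.

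Write $\xi_s-\eps\xi_u=\pm\int b\,\dot\xi$. Here $b$ is the indicator of the interval between $s$ and $u$ if $\eps=+$, and $b=\mathbf 1_{[0,s]}+\mathbf 1_{[0,u]}$ if $\eps=-$. If $x$ is $C^1$ and nondecreasing on $[0,n]$, then \eqref{weak} gives
\begin{equation}\label{flux}
\dot x(t)=\bigl\langle|x_s-\eps x_u|\,b(t)\bigr\rangle .
\end{equation}

\subsection{Positivity}
Suppose a symmetric choreography has convex lobes. After reflections, $q([0,n])$ is the upper boundary of the right lobe, running from the origin to a point $(L,0)$, and $x$ is nondecreasing. In fact $\dot x>0$ on $[0,n)$ by \eqref{flux}: for $s$ near $n$ there are pairs with $\eps=-$, because the center of mass is at the origin. We always use this position.

\begin{lemma}\label{positive}
If $q$ is stationary and $\dot x$ is continuous and positive on $(0,n)$, then $Q_x\ge0$. If $q$ is a symmetric choreography with convex lobes, then also $Q_y\ge0$. In that case $q$ minimizes $\A$ among symmetric loops, and every minimizer has the same mutual distances as $q$.
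\end{lemma}

\begin{proof}
We use the classical Schur test. By density, assume $\dot\xi$ is smooth with compact support in $(0,n)$. Define $\chi$ by $\chi(0)=0$ and $\dot\chi=\dot\xi^2/\dot x$. Since $b\ge0$, Cauchy--Schwarz gives $(\int b\dot\xi)^2\le(\int b\dot x)(\int b\dot\chi)$. Thus $Q_x(\xi)\ge Q_x(x,\chi)=0$.

For $Q_y$ we first make Jacobi's substitution with $h=L-x$. Let $h\zeta\in H^1_0(0,n)$, and let $\chi$ be smooth, zero at $0$ and constant near $n$. We have $(h\zeta)'(h\chi)'=h^2\dot\zeta\dot\chi-\dot x\,(h\zeta\chi)'$. Using $Q_x(x,h\zeta\chi)=0$, we obtain
\begin{align*}
Q_y(h\zeta,h\chi)=\int_0^n h^2\dot\zeta\dot\chi
&-\bigl\langle h_sh_u(\zeta_s-\delta\zeta_u)(\chi_s-\delta\chi_u)\bigr\rangle\\
&-\bigl\langle(1-\eps)(h_sx_u\zeta_s\chi_s+h_ux_s\zeta_u\chi_u)\bigr\rangle .
\end{align*}
Every subtracted term is a nonnegative multiple of $(\int b\dot\zeta)(\int b\dot\chi)$ for some function $b\ge0$.

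The curve is analytic and so contains no segment. The quarter arc is therefore a strictly concave graph, and $\zeta_0=y/h$ has positive derivative on $(0,n)$. Given $\zeta$ smooth with compact support in $(0,n)$, take $\dot\chi=\dot\zeta^2/\dot\zeta_0$. As before, $Q_y(h\zeta)\ge Q_y(y,h\chi)=0$. So $Q_y\ge0$ by density, and \eqref{compare} gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{range}}

Now $N=3$. The exponents $2\le a\le4$ were excluded after Lemma \ref{signs}. Until Section \ref{large} we take $a<2$ and $T=2\pi$; by scaling, the choice of period is immaterial.

\subsection{An eight or a collinear minimizer}

\begin{lemma}\label{dichotomy}
Either an eight exists, or $\A$ attains its minimum over symmetric loops at a loop $(x,0)$, which is Lipschitz if $a>0$.
\end{lemma}

\begin{proof}
For $0<\nu\le1$ replace $f(r)$ by $f(\sqrt{r^2+\nu})$. The new potential is smooth through collisions and satisfies (D). The actions $\A_\nu$ are uniformly coercive and increase to $\A$ as $\nu\downarrow0$. Let $q^\nu$ minimize $\A_\nu$; it solves the modified equations. Along a subsequence, $q^\nu\to q$ uniformly and weakly in $H^1$. For each $\mu>0$ we have $\A_\mu(q)\le\liminf\A_\nu(q^\nu)\le\inf\A$, so $q$ minimizes $\A$. If $a>0$, conservation of energy bounds the speeds, and $q$ is Lipschitz.

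A symmetric loop is the same thing as a three-body path on $[0,\tau]$ whose positions satisfy \eqref{euler} and \eqref{isos}, and $\A$ is four times the action of that path. Suppose $q^\nu$ is collinear at some $t_0\in(0,\tau)$. Following the reflection idea of \cite{CM}, reflect the path on $[0,t_0]$ in the line of the bodies. The result is again a minimizer, hence a solution, and so coincides with the original path. Thus $q^\nu$ moves on a fixed line, which by \eqref{sym} is an axis.

If there is no such $t_0$, we claim that $q^\nu$ is an eight for the modified potential. A collision at $t=0$ would give $D=0$. A binary collision at $\tau$ would give $w_i(\tau)=W(\tau)=0$, by the argument following \eqref{quadric}. After a triple collision at $\tau$, every rotation of the path would be a minimizer and would satisfy \eqref{isos}, forcing $\dot q_3(\tau)=0$. In each case the five unknowns of \eqref{system} vanish together, which is impossible. This proves the claim.

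We may therefore assume that $q$ lies on an axis or that all the $q^\nu$ are eights. In the second case, Lemma \ref{signs} gives $\Delta(t)\ge t\Delta(\tau)/\tau$ for the limit. Suppose $\Delta(\tau)>0$. A collision could then occur only at $t=0$. It would be triple, and $q\in H^1$ would give $\Delta(t)=o(t)$. So there is none, and $q$ is an eight. Suppose instead that $\Delta(\tau)=y(\tau)x(3\tau)=0$. Since $x^\nu(3\tau)=2x^\nu(\tau)$, Theorem \ref{general} gives $|x^\nu|\le|x^\nu(3\tau)|$ and $|y^\nu|\le2|y^\nu(\tau)|$. So $q$ lies on an axis.

It remains to pass from the $y$-axis to the $x$-axis. On the $y$-axis, body 1 is at the midpoint at time $0$ and body 3 at time $\tau$. Hence there is a collision at some $t_0\in[0,\tau]$. Relabel the bodies by their order on the line. Among the nondegenerate intervals $[0,t_0]$ and $[t_0,\tau]$, choose one on which the mean Lagrangian is smallest. Stretch it to length $\tau$, reversing time if necessary. This does not increase the action, and yields a path from a configuration with one body at the midpoint to a collision of that body. Placed on the $x$-axis and suitably labelled, it is the required minimizer.
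\end{proof}

At a loop $(x,0)$ of finite action, monotone convergence gives
\begin{equation}\label{second}
\lambda^{-2}\bigl(\A(x,\lambda\eta)-\A(x,0)\bigr)\longrightarrow2Q_y(\eta)\in[-\infty,\infty)\qquad(\lambda\to0).
\end{equation}
For the collinear minimizer in Lemma \ref{dichotomy}, $r_{12}\le C|t-\tau|^{1/2}$, and $r_{12}\le C|t-\tau|$ if $a>0$. If $a\le1$, then $g_{12}$ is not integrable at $\tau$, so $Q_y(\sin2t)=-\infty$, contradicting minimality. Thus eights exist for all $a\le1$.

\subsection{The collinear solution}
Let $p=a-1\in(0,1)$. In this subsection and the next, integrals are over $[0,\pi/2]$. With $t=\pi/6-m$, the symmetries give
\[
\xi(t+\tfrac{2\pi}3)-\xi(t)=\xi(\tfrac\pi6+m)-\xi(\tfrac\pi6-m)=\int b(m,s)\dot\xi(s)\,ds=:(\B\dot\xi)(m)
\]
for $0\le m\le\pi/2$, where
\[
b(m,s)=\mathbf 1\{|s-\tfrac\pi6|\le m\le\tfrac{5\pi}6-s\}+\mathbf 1\{m\ge s+\tfrac\pi6\}.
\]
Putting $e(m)=\eta(\frac\pi6+m)+\eta(\frac\pi6-m)$, we have
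\[
Q_x(\xi)=\int\dot\xi^2-\int g\,(\B\dot\xi)^2\,dm,\qquad Q_y(\eta)=\int\dot\eta^2-\int g\,e^2\,dm .
\]
Direct integration gives $\B\cos=\sqrt3\sin$, $\B^*\sin=\sqrt3\cos$, and
\[
(\B^*1)(s)=\min(\tfrac{2\pi}3,\pi-2s)\le\tfrac{4\pi}{3\sqrt3}\cos s .
\]
So the order-preserving operator $\K=\frac13\B\B^*$ satisfies $\sin\le\K(\sin^p)\le\K1\le\frac{4\pi}9\sin$.

In terms of $\log(d/\sin)\in L^\infty$, the map $d\mapsto\K(d^p)$ is a contraction with constant $p$, and it is jointly $C^1$ in this variable and in $p$. It therefore has a fixed point $d$, which is $C^1$ in $p$. The preceding inequalities show that $G=d^{\,p-1}$ satisfies
\begin{equation}\label{G}
\tfrac9{4\pi}\sin^{p-1}\le G\le\sin^{p-1}.
\end{equation}
Define $x$ by $\dot x=\frac c3\B^*(d^p)$, where $c^{p-1}=1/3$. Then $\B\dot x=cd$ and $g=G/3$, so $\dot x=\B^*(g\B\dot x)$. Thus $(x,0)$ is stationary, and $Q_x\ge0$ by Lemma \ref{positive}.

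If $Q_y\ge0$, this loop is a minimizer by \eqref{compare}. It has collisions, so Theorem \ref{main} and Lemma \ref{positive} exclude any eight. If $Q_y$ takes a negative value, the loop still minimizes among loops on the $x$-axis, but by \eqref{second} not among all symmetric loops. Lemma \ref{dichotomy} then gives an eight. Hence \emph{an eight exists if and only if $\int Ge^2>3\int\dot\eta^2$ for some $\eta$.}

\subsection{A single threshold}
We first note that $d$ is nondecreasing. For $m<\pi/3$ this follows from $\dot x>0$. For $m>\pi/3$,
\[
c\,d'(m)=\dot x(m-\tfrac\pi6)-\dot x(\tfrac{5\pi}6-m)\ge0,
\]
because $b(m,s)$, and hence $\dot x(s)$, is nonincreasing in $s\in[\pi/6,\pi/2]$.

Let $M\phi=\K(d^p\phi)/d$. This operator preserves order, and $M1=1$. We claim that $M\log d\ge-\log2$. Since $d\ge\sin$, it suffices to show for every $s$ that
\[
\int b(m,s)\,d(m)^p\log(2\sin m)\,dm\ge0 .
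\]
If $s\le\pi/3$, the weight $b\,d^p$ is nondecreasing in $m$, while $\log(2\sin m)$ is increasing with integral zero. If $s>\pi/3$, the weight vanishes wherever $\log(2\sin m)<0$. This proves the claim.

Differentiating $d=\K(d^p)$ shows that the bounded function $\phi=\partial_p\log d$ satisfies $\phi=M\log d+pM\phi$. Hence $(1-p)\phi\ge-\log2$, and
\[
\partial_p\log G=\log d-(1-p)\phi\le\log2-\frac{\log G}{1-p}.
\]
Fix $\eta$ with $e\not\equiv0$, and let $Z(p)=\int Ge^2/\int e^2$. Jensen's inequality for $G\log G$ gives
\[
Z'\le Z\Bigl(\log2-\frac{\log Z}{1-p}\Bigr),
\]
which is negative whenever $Z\ge2$.

Expand $\eta=\sum c_k\sin2kt$. Then $e=2\sum c_k\sin(k\pi/3)\cos2km$ and $\int\dot\eta^2=\pi\sum k^2c_k^2$. Since $\sum_{3\nmid k}k^{-2}=4\pi^2/27$, we obtain
\begin{equation}\label{fourier}
\int e^2\le\tfrac34\int\dot\eta^2,\qquad \max e^2\le\tfrac{4\pi}9\int\dot\eta^2 .
\end{equation}
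The existence criterion asks that $Z(p)$ exceed $3\int\dot\eta^2/\int e^2$, a number which is at least $4$. If this holds at $p$, it therefore holds at every smaller $p$. The condition is open, so the values of $p$ admitting an eight form an interval $(0,p_*)$. Put $a_*=1+p_*$.

To locate $p_*$, let $I_k=\int\sin^k$, so that $(k+2)I_{k+2}=(k+1)I_k$. For $p=1/5$ take $\eta=\sin2t$, for which the number to be exceeded is $4$. Jensen's inequality for the measure $\sin m\,dm$ gives $I_{6/5}\ge\exp\frac{\log2-1}5>0.94$. By \eqref{G},
\[
Z\ge\frac9{\pi^2}\int\sin^{-4/5}m\,\cos^22m\,dm=\frac{171}{4\pi^2}I_{6/5}>4.07 .
\]
For $p=2/5$, H\"older's inequality gives $I_{-3/5}=\frac72I_{7/5}\le\frac72(\pi/4)^{2/5}<3.178$. By \eqref{G} and \eqref{fourier},
\[
\frac13\int Ge^2\le\Bigl(\frac14+\frac{4\pi}{27}\bigl(I_{-3/5}-\tfrac\pi2\bigr)\Bigr)\int\dot\eta^2\le0.999\int\dot\eta^2
\]
for every $\eta$. Hence $1/5<p_*\le2/5$.

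\subsection{Large exponents}\label{large}
Rescale time so that the potential is $\sum r_{ij}^a$. Start from \eqref{euler} with $q_2=(\frac12,0)$ and $\dot q_1=(2u,2v)$, where $(u,v)$ ranges over a small closed disc about $(-7/9,8\sqrt5/9)$. All limits below are as $a\to\infty$, and are uniform on the disc.

The energy, and hence every speed, is bounded. The force between two bodies tends to zero while their distance stays below a constant less than $1$. While just one distance $r$ is near $1$, it satisfies $\ddot r=-2ar^{a-1}+O(1)$, so that $\frac14\dot r^2+r^a$ has bounded derivative.

Initially $r_{23}=1$ and $\dot r_{23}=0$. Within a time $o(1)$, therefore, $r_{23}^a$ becomes $o(1)$ and $\dot r_{23}$ becomes $-2+o(1)$. The force is central, so the other velocity components change by $o(1)$. The motion thus converges to
\[
q_1=(2ut,2vt),\qquad q_2=(\tfrac12-(u+1)t,-vt),\qquad q_3=(-\tfrac12-(u-1)t,-vt),
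\]
until $r_{12}$ reaches $1$. This happens near $t=1/8$, with $\dot r_{12}>0$ and with $r_{13},r_{23}$ near $3/4$. By the same radial equation, $\dot r_{12}$ then drops to zero within a time $o(1)$, while $\dot q_3$ changes by $o(1)$. Call this instant $\tau$. There $r_{12}^a$ is bounded away from zero, so $\ddot r_{12}<0$, and $\tau$ is continuous in $(u,v)$.

As $\dot r_{12}(\tau)=0$, condition \eqref{isos} holds after a rotation provided that $r_{13}=r_{23}$ and $q_3\cdot\dot q_3=0$ at time $\tau$. Put $U=u\tau$ and $S=v^2\tau^2$. In the limit, the equation for $\tau$ and these two conditions read
\begin{gather*}
(3U+\tau-\tfrac12)^2+9S-1=0,\qquad (3U-\tau+\tfrac12)^2+9S-(1-2\tau)^2=0,\\
(\tau-U-\tfrac12)(\tau-U)+S=0 .
\end{gather*}
The center of the disc gives the solution $(U,\tau,S)=(-\frac7{72},\frac18,\frac5{81})$, where the Jacobian determinant is $-15$. By Brouwer degree, the two conditions have a solution in the disc for every large $a$.

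Finally, $\Delta\to vt(1-2t)$, and $\dot\Delta=v+O(t)+o(1)$ near $t=0$. So $\Delta>0$ on $(0,\tau]$, and the solution is an eight. This completes the proof of Theorem \ref{range}.

\section{Proof of Theorem \ref{many}}

Suppose that Newtonian symmetric choreographies with convex lobes exist for a sequence of odd $N\to\infty$. We show that their slope at the origin is asymptotically at least $1$, and then that at such a slope the individual bodies of one strand bend the other strand the wrong way.

Scale so that $T=N$, and keep the notation of Section \ref{action}. The pairs of types $(+,+)$ and $(-,+)$ are those with $s-u\in\Z\setminus\{0\}$ and $s-u\in\Z+\frac12$ respectively. Those of types $(-,-)$ and $(+,-)$ have $s+u\in\Z\setminus\{0\}$ and $s+u\in\Z+\frac12$ respectively. Put
\[
v=(\log N)^{1/3},\qquad H=\max y,\qquad \sigma_N=\dot y(0)/\dot x(0).
\]
The letters $c,C$ denote positive constants independent of $N$. We pass to subsequences freely.

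\subsection{The size of the lobes}
Let $\bar v$ be the mean speed, $\lambda_j(t)$ the length of $q([t,t+j])$, and $S=\sum_{j<N/2}1/j$. Jensen's inequality gives $\int_0^N\lambda_j^{-1}\ge N/(j\bar v)$. Hence
\begin{equation}\label{lower}
\frac{\A(q)}N\ge\frac{\bar v^2}2+\frac S{\bar v}
+\frac1{2N}\int_0^N(|\dot q|-\bar v)^2
+\frac1N\sum_{j<N/2}\int_0^N\Bigl(\frac1{r_j}-\frac1{\lambda_j}\Bigr).
\end{equation}
By Lemma \ref{positive}, $\A(q)$ is at most the action of a Bernoulli lemniscate traversed at constant speed $S^{1/3}$. On a lemniscate of unit length, the reciprocal of a chord exceeds the reciprocal of the shorter arc by at most $C/\rho$. Here $\rho$ is the distance from the pair of arclength parameters to the parameter pairs of the crossing. Since $N$ is odd, the resulting Riemann sums are bounded, and we get
\[
\A(q)/N\le\tfrac32S^{2/3}+CS^{-1/3}.
\]
The first two terms on the right of \eqref{lower} have minimum $\frac32S^{2/3}$, attained at $\bar v=S^{1/3}$. It follows that $\bar v/v\to1$ and that the last two terms are $O(1/v)$.

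The loops $q(Nz)/(N\bar v)$ therefore have speed tending to $1$ in $L^2$. They converge uniformly to a symmetric $1$-Lipschitz loop $\gamma=(X,Y)$ of period $1$. By Fatou's lemma,
\[
\int_0^{1/2}\!\!\int_0^1\Bigl(\frac1{|\gamma(z+z')-\gamma(z)|}-\frac1{z'}\Bigr)dz\,dz'<\infty .
\]
If $Y\equiv0$, the chord is at most $|2z+z'-\frac12|$. If $X\equiv0$, it is at most $\frac12-z'$. Either bound makes the integral diverge. Thus
\begin{equation}\label{fat}
cNv\le L,H\le CNv .
\end{equation}

\subsection{The speed near the crossing}

\begin{lemma}\label{speed}
There is $\beta>0$, independent of $N$, such that $cv\le\dot x,\dot y\le Cv$ on $[0,\beta N]$.
\end{lemma}

\begin{proof}
\emph{Distances.} Let $I\subset[0,n]$ be an interval of length $m\ge4$, and let $\lambda$ be the length of $q(I)$. Apply $Q_x\ge0$ with $\dot\xi=\mathbf 1_I$. The set of $s$ with $s,s+j\in I$ has measure $m-j$, and the integral of $r_j$ over it is at most $j\lambda$. By Jensen's inequality,
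\[
m\ge\sum_{1\le j\le m/2}j^2\,\frac{(m/2)^4}{(j\lambda)^3},\qquad\text{so}\qquad\lambda\ge cm(\log m)^{1/3}.
\]

Consider a pair with $\min(s,u)\le n/2$, and call $k=|s-\delta u|\in\{\frac12,1,\frac32,\dots\}$ its \emph{gap}. Its distance $r$ is at least the distance between the points $q(s)$ and $(x_u,\delta y_u)$ of the right lobe. These cut the lobe into arcs of durations $k$ and $2n-k\ge k/3$. Each arc contains, up to reflection, some $q(I)$ with $m\ge k/9$. By \eqref{fat}, the convex region has inradius comparable to its diameter, so every chord is comparable to the shorter arc that it spans. Hence
\begin{equation}\label{long}
r\ge ck(\log k)^{1/3}\qquad\text{if }k>36 .
\end{equation}

For the smaller gaps we claim that
\begin{equation}\label{short}
\int_{t_0}^{t_0+1}\sum_{k\le36}r^{-2}\,ds\le C\qquad(0\le t_0\le3n/4).
\end{equation}
Take $\eta$ of slope one on $[t_0-36,t_0+37]\cap[0,n]$, zero to the left of this interval, and returning to zero with slope $-1$ to the right of it. The pairs in question have $|\eta_s-\delta\eta_u|=k\ge\frac12$. So $Q_y(\eta)\ge0$ bounds the integral of $\sum r^{-3}$, and \eqref{short} follows from $r^{-2}\le1+r^{-3}$.

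\smallskip
\emph{Upper bounds.} Let $0<t\le n/4$. Take $\eta(s)=0$ for $s\le t$ and $\eta(s)=\max(1-2s/n,0)$ for $s>t$. Approximating this function in \eqref{weak} gives
\[
\tfrac12|\dot y(t)|\le 2H/n+\bigl\langle r\,|\eta_s-\delta\eta_u|\bigr\rangle .
\]
Only pairs with $\min(s,u)\le n/2$ contribute, and
\[
|\eta_s-\delta\eta_u|\le2k/n+2\cdot\mathbf 1\{s\le k\text{ or }|s-t|\le k\}.
\]
For given $s$ and $k$ there are at most three pairs. By \eqref{fat}, \eqref{long} and \eqref{short},
\[
|\dot y(t)|\le Cv+C\sum_{36<k\le N}\frac1{k(\log k)^{2/3}}\le Cv .
\]
For a small $\beta$ we thus have $y\le H/2$ on $[0,\beta N]$. By concavity, the slope there is at least $H/(2L)\ge c$. So $\dot x\le C\dot y\le Cv$ on this interval.

\smallskip
\emph{Lower bounds.} First, $x(\sqrt N)\ge v$ for large $N$. Otherwise the pairs of type $(-,+)$ with $u=s+\frac12\le\sqrt N$ would have $r\le Cv$. Then $Q_x\ge0$, applied to $\xi=\min(s,\sqrt N)$, would give $\sqrt N\ge cN^{3/2}v^{-3}$, which is false.

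So $v\le x_s\le Cvs$ for $\sqrt N\le s\le\beta'N$, where we choose $\beta'>0$ so small that $s+x_s/v\le\beta N$. For each such $s$ there are at least $x_s/(2v)$ pairs of type $(-,+)$ with $s<u\le s+x_s/v$. Each has $r\le Cx_s$. By \eqref{flux},
\[
\dot x(0)\ge c\int_{\sqrt N}^{\beta'N}\frac{ds}{vx_s}\ge\frac{c\log N}{v^2}=cv .
\]
Hence $\sigma_N\le C$, and the slope lies between $c$ and $C$ on $[-\beta N,\beta N]$.

Now let $0\le t\le\beta N/2$. For an integer $1\le j\le\beta N/2$ and $t-j<s<t$, the chord from $q(s)$ to $q(s+j)$ has length $r\le Cvj$ and horizontal projection at least $cr$. It is a pair of type $(+,+)$ or $(-,-)$ with $b(t)\ge1$. So \eqref{flux} gives $\dot x(t)\ge c\sum_j j(vj)^{-2}\ge cv$. The slope bound gives the same for $\dot y$. Replace $\beta$ by $\beta/2$.
\end{proof}

Lemma \ref{speed} and the monotonicity of $x$ show that pairs with $s\le\beta N/2$ satisfy
\begin{equation}\label{dist}
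r\ge cv|s-u|\ \text{ for type }(+,+),\qquad r\ge cv(s+u)\ \text{ for the other types.}
\end{equation}
For those other types, $s+u\ge\frac12$.

\subsection{The angle at the crossing}

\begin{lemma}\label{angle}
$\liminf\sigma_N\ge1$.
\end{lemma}

\begin{proof}
We open the crossing like a pair of scissors, without stretching the curve. Let $t=\rho N$, with $\rho\le\beta/2$ fixed and so small that $x_t\le L/2$. Constants in this proof do not depend on $\rho$. Put $\omega=x_t/(L-x_t)$ and
\[
(\xi,\eta)=(-y,x)\ \text{ on }[0,t],\qquad
(\xi,\eta)=\bigl(\omega y-(1+\omega)y_t,\ \omega(L-x)\bigr)\ \text{ on }[t,n].
\]
This field is continuous and admissible. It is an infinitesimal rigid motion on each piece, so $\dot x\dot\xi+\dot y\dot\eta=0$. By \eqref{weak},
\[
\langle E\rangle=0,\qquad E=(x_s-\eps x_u)(\xi_s-\eps\xi_u)+(y_s-\delta y_u)(\eta_s-\delta\eta_u).
\]

The pairs with $\min(s,u)\le t$ contribute $O(t/v)$. To see this, assume by symmetry that $s\le t$. For type $(+,+)$, $E=0$ unless $u>t$. In that case, subtracting the second rigid motion shows $|E|\le Crv(t-s)$, and \eqref{dist} gives $\sum_u|E|r^{-3}\le C/v$. For the other types, the bound $|(\xi,\eta)(u)|\le Cv\min(u,t)$ gives $|E|\le Crv\min(s+u,t)$. Hence $\sum_u|E|r^{-3}\le Cv^{-1}(1+\log(t/s))$. Both bounds integrate to $O(t/v)$.

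For $s,u>t$ we have $E=0$ for type $(+,+)$. For the other types, with $h=L-x$ and $\sigma=y_t/x_t$,
\[
\frac E{2\omega L}=
\begin{cases}
(y_sh_u+y_uh_s)/L&\text{for }(+,-),\\
y_s+y_u-\sigma(x_s+x_u)&\text{for }(-,-),\\
(x_sy_u+x_uy_s)/L-\sigma(x_s+x_u)&\text{for }(-,+).
\end{cases}
\]
Since $\omega L\ge x_t\ge cvt$, these pairs contribute $O(v^{-2})$ to $\langle E\rangle/(2\omega L)$.

By Lemma \ref{speed}, $X(z)$ and $Y(z)$ are comparable to $z$ near $0$. By concavity, $Y/X$ increases to a limit $\sigma_*\in(0,\infty)$ as $z\downarrow0$, and $\liminf\sigma_N\ge\sigma_*$. Drop the nonnegative term in the third line above, multiply by $\bar v^2$, and let $N\to\infty$. We use Fatou's lemma for type $(+,-)$, and convergence of Riemann sums for the other two. Replacing $Y(\rho)/X(\rho)$ by its upper bound $\sigma_*$, we get
\begin{equation}\label{Fbound}
\iint_{[\rho,1/4]^2}F\,dz_1\,dz_2\le C,
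\end{equation}
where
\[
F=\frac{Y_1+Y_2-(Y_1X_2+Y_2X_1)/X(\frac14)}{R_{+-}^3}
+\frac{Y_1+Y_2-\sigma_*(X_1+X_2)}{R_{--}^3}
-\frac{\sigma_*(X_1+X_2)}{R_{-+}^3}.
\]
Here $X_i=X(z_i)$, $Y_i=Y(z_i)$ and $R_{\eps\delta}=|(X_1-\eps X_2,Y_1-\delta Y_2)|$.

Away from $(0,0)$, $F$ is bounded below. Near $(0,0)$ the three distances are comparable to $z_1+z_2$, and
\[
F=\sigma_*(X_1+X_2)\bigl(R_{+-}^{-3}-R_{-+}^{-3}\bigr)+o\bigl((z_1+z_2)^{-2}\bigr).
\]
Now $R_{-+}^2-R_{+-}^2=4(X_1X_2-Y_1Y_2)\ge4(1-\sigma_*^2)X_1X_2$. If $\sigma_*<1$, the main term is at least $cz_1z_2(z_1+z_2)^{-4}$. The integral in \eqref{Fbound} then grows at least like $c\log(1/\rho)$ as $\rho\to0$, which is a contradiction.
\end{proof}

\subsection{Conclusion}
Let $v_0=|\dot q(0)|$, which is comparable to $v$. By Lemmas \ref{speed} and \ref{angle} we may assume
\[
\dot q(0)/v_0\to\mathbf e=(\cos\theta,\sin\theta),\qquad \pi/4\le\theta<\pi/2 .
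\]
By \eqref{dist}, $|\ddot q(s)|\le Cv^{-2}$ for $|s|\le\beta N/2$. So $q(s)/v_0\to s\,\mathbf e$ in $C^1$ on bounded intervals.

Consider the time $s=3/4$, and divide positions by $v_0$. The bodies on the same strand as $q(3/4)$ converge to distinct points of the line $\mathbb R\mathbf e$. Those on the other strand converge to the points $u(-\cos\theta,\sin\theta)$, with $u\in\frac14+\Z$. The bounds \eqref{dist} dominate the sum of the forces, so
\[
v_0\,(\dot q\wedge\ddot q)(\tfrac34)\longrightarrow
\sin2\theta\sum_{u\in\frac14+\Z}\frac{u}{\bigl(u^2+\frac9{16}+\frac32u\cos2\theta\bigr)^{3/2}} .
\]
As $\cos2\theta\le0$, each term of the sum, of either sign, is at least its value at $\theta=\pi/4$. The sum is therefore at least
\[
16\sum_{k\ge0}\frac{(-1)^k(2k+1)}{((2k+1)^2+9)^{3/2}}
>16\Bigl(\frac1{10^{3/2}}-\frac3{18^{3/2}}+\frac5{34^{3/2}}-\frac7{58^{3/2}}\Bigr)>0.027 ,
\]
because the terms decrease in absolute value from $k=1$ on. Thus $\dot q\wedge\ddot q>0$ at $s=3/4$ for large $N$. But a concave graph traversed from left to right has $\dot q\wedge\ddot q\le0$. This contradiction proves Theorem \ref{many}.

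\end{document}
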